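\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Graphs of transitive module categories]
{A short proof of the classification of graphs\\
of transitive module categories\\
arising from simple $\mathfrak{sl}_3$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Zhu listed the graphs that describe tensoring with the
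natural module on the transitive subquotients of the module category
generated by a simple $\mathfrak{sl}_3$-module. We give a short proof
of their theorem by starting from an object whose central character
is as singular as possible. The proof works for all modules of finite
length. It also shows that two of the eight listed graphs are
isomorphic, so that exactly seven graphs occur.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Graphs from tensor products}\label{s1.1}

Tensoring with a fixed representation can be recorded by an oriented
graph. Its vertices are indecomposable modules, and its arrows count
direct summands. For finite subgroups of $\mathrm{SL}_2(\mathbb{C})$,
this gives the affine Dynkin diagrams of the McKay correspondence.
Mazorchuk and Zhu \cite{MZ1} applied the construction to the summands
of $V\otimes L$, where $L$ is a fixed simple $\mathfrak{sl}_2$-module
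and $V$ is finite dimensional. They found that all strongly connected
components are infinite Dynkin diagrams.

\subsection{The case of $\mathfrak{sl}_3$}\label{s1.2}

Let $\cC$ be the monoidal category of finite dimensional
$\mathfrak{sl}_3$-modules, and let $L$ be any simple
$\mathfrak{sl}_3$-module. The main result of \cite{MZ2}, its
Theorem~20, states that the graph of every transitive subquotient of
$\add(\cC\cdot L)$ belongs to an explicit finite list. See also the
survey \cite{MZ3}.

The proof in \cite{MZ2} has two parts. First, the graphs are computed
for highest weight modules and Whittaker modules, one family at a time.
This involves local case distinctions (eleven for one family, nine for
another), twisting functors and an equivalence of Mili\v{c}i\'c and
Soergel. Then a general $L$ is compared with these examples by means
of algebra objects in Harish-Chandra bimodules, Duflo's theorem on
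primitive ideals and the solution of Kostant's problem in small rank.

\subsection{Content of the paper}\label{s1.3}

Theorem~\ref{thm-main} recovers this result, for any module of finite
length in place of $L$, without the tools just named. The idea is to
disregard $L$ and to choose, in the given subquotient, an indecomposable
object $X$ with the most singular central character.

If this character is regular, then all indecomposable objects are
obtained from $X$ by equivalences. If it is singular, then the identity
is the only indecomposable projective endofunctor that does not kill
$X$ in the subquotient. One adjunction then shows that the non-zero
images of $X$ under indecomposable projective functors are
indecomposable and pairwise non-isomorphic. In both cases the graph is
found by multiplying a few Laurent polynomials by $x_1+x_2+x_3$. The
two substantial inputs are classical, and both are used in \cite{MZ2}
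as well: the Bernstein--Gelfand theory of projective functors and the
composition factors of Verma modules over $\mathfrak{sl}_3$.

The computation also shows that Figures~5 and~6 of \cite{MZ2}, which
are counted there as different graphs, are two drawings of the same
graph. The statement of \cite[Theorem~20]{MZ2} is unaffected, but the
list has seven members rather than eight.

The graphs, the special role of the weights $\pm\rho/3$ and the examples
in Subsection~\ref{s6.3} are due to \cite{MZ2}. Passing to a singular
central character at which only the identity functor survives is an idea
of Chen, Coulembier and Mazorchuk, who used it to study socles, see
\cite[Lemma~14 and Subsection~4.1]{CCM}. Our
Proposition~\ref{prop-key} is an elementary relative of the description
of transitive $2$-representations for strongly regular cells in
\cite{MM1,MM2,Mac}, and of the description of categorical
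$\mathfrak{sl}_2$-actions by extremal weight objects in \cite{CR}.
We do not use these results.

\subsection{Structure of the paper}\label{s1.4}

Section~\ref{s2} states the facts that we quote. Section~\ref{s3}
defines the seven graphs and chooses $X$. Sections~\ref{s4} and~\ref{s5}
treat the regular and the singular case. Section~\ref{s6} contains the
main theorem and shows that all seven graphs occur.

\section{The Lie algebra $\mathfrak{sl}_3$}\label{s2}

\subsection{Setup}\label{s2.1}

Let $\g=\mathfrak{sl}_3(\mathbb{C})
=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$, and let
$\rF\in\cC$ be the natural module. We identify $\mathfrak{h}^*$ with
$\mathbb{C}^3/\mathbb{C}(1,1,1)$, so that the Weyl group $W=S_3$ permutes
coordinates. The weights $\eps_1,\eps_2,\eps_3$ of $\rF$ are the images
of the standard basis vectors. As their sum is zero, they generate the
lattice $\Lambda$ of integral weights as a monoid. Put $\rho=(1,0,-1)$.

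For complex numbers, $a\le b$ means that $b-a\in\mathbb{Z}_{\ge0}$, and
$a<b$ means that $b-a\in\mathbb{Z}_{>0}$. We write $\mu\preceq\nu$ if
$\nu$ is obtained from $\mu$ by a sequence of moves, each of which
exchanges two coordinates $a<b$ with $a$ standing to the left of $b$.
A weight is \emph{dominant} if it admits no such move. Every $W$-orbit
contains a dominant weight. A weight $\mu$ is \emph{regular} if its
stabilizer $W_\mu$ is trivial, and \emph{singular} otherwise.

\subsection{Category $\mathcal{O}$}\label{s2.2}

Let $\Delta(\mu)$ be the Verma module with highest weight $\mu-\rho$,
let $L(\mu)$ be its simple quotient, and let $P(\mu)$ be its projective
cover in $\mathcal{O}$. We identify the Grothendieck group of
$\mathcal{O}$ with the group ring $\mathbb{Z}[\mathfrak{h}^*]$ via
$[\Delta(\mu)]=x^\mu$. Tensoring with $V\in\cC$ then becomes
multiplication by the character $\ch V$. Put
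\[
\xi=\ch\rF=x^{\eps_1}+x^{\eps_2}+x^{\eps_3}.
\]
For $\mathfrak{sl}_3$, the multiplicity $[\Delta(\nu):L(\mu)]$ is $1$ if
$\mu\preceq\nu$ and is $0$ otherwise, see \cite{Ja1} and
\cite[Chapters~5 and~7]{Hu}. By BGG reciprocity \cite[Section~3.11]{Hu},
this says that
\begin{equation}\label{eq-p}
p_\mu:=[P(\mu)]=\sum_{\nu\succeq\mu}x^\nu .
\end{equation}
The $p_\mu$ form a basis of $\mathbb{Z}[\mathfrak{h}^*]$, and
$P(\mu)=\Delta(\mu)$ if $\mu$ is dominant.

\subsection{Projective functors}\label{s2.3}

Let $\mathfrak{m}_\lambda$ be the annihilator of $\Delta(\lambda)$ in the
center of $U(\g)$, and let $\cZ_\lambda$ be the category of $\g$-modules
killed by a power of $\mathfrak{m}_\lambda$. Every maximal ideal of the
center has this form. If $\mu\in W\lambda$, then $\cZ_\mu=\cZ_\lambda$.
Otherwise, there are no non-zero homomorphisms between these two
categories.

A \emph{projective functor} on $\cZ_\lambda$ is a direct summand of the
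restriction to $\cZ_\lambda$ of some $V\otimes-$ with $V\in\cC$.
Compositions of projective functors are projective. For dominant
$\lambda$, put
\[
I_\lambda=\{\mu\in\lambda+\Lambda\,:\,\mu_i\le\mu_j
\text{ whenever } i<j \text{ and } \lambda_i=\lambda_j\}.
\]
We quote two facts from \cite[Theorems~3.3 and~3.5]{BG}, see also
\cite[Sections~22 and~23]{Et}.
\begin{itemize}
\item[(P1)] Each projective functor on $\cZ_\lambda$ is a finite direct
sum of indecomposable ones. Up to isomorphism, there is one
indecomposable projective functor $\theta_\mu:\cZ_\lambda\to\cZ_\mu$ for
each $\mu\in I_\lambda$, and there are no others. We have
$\theta_\mu\Delta(\lambda)\cong P(\mu)$, and $\theta_\lambda$ is the
identity.
\item[(P2)] If a natural transformation between projective functors on
$\cZ_\lambda$ is zero at $\Delta(\lambda)$, then it is zero at every
module killed by $\mathfrak{m}_\lambda$.
\end{itemize}
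We need (P2) in the following form. For a projective functor $\theta$ on
$\cZ_\lambda$, a natural transformation $\varphi:\theta\to\theta$ and a
module $X\in\cZ_\lambda$,
\begin{equation}\label{eq-nil}
\varphi_{\Delta(\lambda)}\text{ is nilpotent}
\quad\Longrightarrow\quad\varphi_X\text{ is nilpotent}.
\end{equation}
Indeed, if $\varphi^n$ is zero at $\Delta(\lambda)$, then it is zero at
each $\mathfrak{m}_\lambda^kX/\mathfrak{m}_\lambda^{k+1}X$. Since $\theta$
is exact, $\varphi_X^n$ maps $\theta(\mathfrak{m}_\lambda^kX)$ into
$\theta(\mathfrak{m}_\lambda^{k+1}X)$.

\section{$\cC$-module categories and their graphs}\label{s3}

\subsection{Basics}\label{s3.1}

For a $\g$-module $M$ of finite length, let $\add(\cC\cdot M)$ be the
full category of modules isomorphic to summands of some $V\otimes M$
with $V\in\cC$.

Its morphism spaces are finite dimensional by the following standard
argument, cf.\ \cite[Subsection~3.1]{CCM}. By adjunction and induction on
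length, it is enough to consider $\Hom_\g(V\otimes L,L')$ for simple $L$
and $L'$. As $\End_\g(L')=\mathbb{C}$, any $n\ge1$ linearly independent
elements of this space give a surjection $V\otimes L\to(L')^{\oplus n}$.
Each of them also gives an embedding $L\to V^*\otimes L'$. Tensoring with
$V$ or $V^*$ preserves Gelfand--Kirillov dimension
\cite[Lemma~8.8]{Ja2}, so $V\otimes L$ and $L'$ have the same
Gelfand--Kirillov dimension. Hence $n$ is at most the Bernstein number of
$V\otimes L$.

Thus $\add(\cC\cdot M)$ is Krull--Schmidt. Each indecomposable object has
a finite dimensional local endomorphism algebra, and therefore lies in
some $\cZ_\lambda$.

\subsection{Transitive subquotients}\label{s3.2}

A \emph{subquotient} of $\add(\cC\cdot M)$ is a category
$\bN=\mathcal{A}/\mathcal{J}$. Here $\mathcal{A}$ is a full subcategory
closed under direct sums, summands and the action of $\cC$, and
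$\mathcal{J}$ is a $\cC$-stable ideal of $\mathcal{A}$. The indecomposable
objects of $\bN$ are the indecomposable modules in $\mathcal{A}$ that
remain non-zero in $\bN$. Being summands of the action, projective
functors preserve both $\mathcal{A}$ and $\mathcal{J}$.

The vertices of the \emph{graph} $\Gamma_\rF$ of $\bN$ are the
isomorphism classes of indecomposable objects. The number of arrows
$Y\to Y'$ is the multiplicity of $Y'$ as a summand of $\rF\otimes Y$.
A non-zero $\bN$ is \emph{transitive} if $\Gamma_\rF$ is strongly
connected.

\subsection{The seven graphs}\label{s3.3}

We view each coset of $\Lambda$ as a graph with arrows
$\mu\to\mu+\eps_i$, where $i=1,2,3$.

\textbf{Chambers.} For $k=1,2,3$, let $\Pi_k$ be the full subgraph of
$\Lambda$ given by $\mu_1>\dots>\mu_k$. These are a plane, a half-plane
and a Weyl chamber. They are strongly connected: to go from $\mu$ to
$\nu$, choose representatives with $\mu_i\le\nu_i$ for all $i$, and raise
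the first, the second and the third coordinate in this order.

\textbf{A cone.} Let $\Pi_{\mathrm{rot}}$ be the quotient of the graph
$-\rho/3+\Lambda$ by the free action of the cyclic permutations.
A transposition shows that $\rho/3+\Lambda$ has an isomorphic quotient.

\textbf{Orbit sums.} For $k=2,3$, let $\Sigma_k$ be the graph of
multiplication by $\xi$ on $\mathbb{Z}[\Lambda]^{S_k}$ in the basis of
orbit sums $\sum_{\nu\in S_k\mu}x^\nu$. That is, the number of arrows
$u\to v$ is the coefficient of $v$ in $\xi u$. Each arrow of $\Pi_1$
induces an arrow of $\Sigma_k$, so $\Sigma_k$ is strongly connected.

\textbf{Two chambers glued along their walls.} The graph
$\Sigma_{\mathrm{mid}}$ has two vertices $A_\nu$ and $B_\nu$ for each
regular dominant $\nu\in\Lambda$, and one vertex $C_\nu$ for each singular
dominant $\nu\in\Lambda\setminus\{0\}$. For each vertex, we give the
formal sum of the targets of its arrows:
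\begin{equation}\label{eq-mid}
\begin{aligned}
A_\nu&\mapsto\textstyle\sum_iA_{\nu+\eps_i},\qquad&
C_\nu&\mapsto A_{\nu+\eps_1}+C_{\nu+\eps_3}\quad\text{if }\nu_1=\nu_2,\\
B_\nu&\mapsto\textstyle\sum_iB_{\nu+\eps_i},&
C_\nu&\mapsto B_{\nu+\eps_2}+C_{\nu+\eps_1}\quad\text{if }\nu_2=\nu_3.
\end{aligned}
\end{equation}
On the right hand sides we put $C_0=0$ and
\begin{equation}\label{eq-glue}
(A_\nu,B_\nu)=
\begin{cases}
(2C_\nu,\,C_\nu),&\nu_1=\nu_2>\nu_3;\\
(C_\nu,\,2C_\nu),&\nu_1>\nu_2=\nu_3.
\end{cases}
\end{equation}
This graph is strongly connected too. Indeed, the $A$-vertices and the
$B$-vertices span two copies of $\Pi_3$. For $n\ge1$, the paths
\begin{gather*}
B_{(n+1,n,0)}\to C_{(n+1,n+1,0)}\to C_{(n,n,0)}\to A_{(n+1,n,0)},\\
A_{(n+1,1,0)}\to C_{(n,0,0)}\to C_{(n+1,0,0)}\to B_{(n+1,1,0)}
\end{gather*}
join these copies in both directions and visit all $C$-vertices.

The following table locates these graphs in \cite{MZ2}. Its last two
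rows show that they are pairwise non-isomorphic, once we note that
$\Pi_{\mathrm{rot}}$ has a loop at $-\rho/3$ while $\Pi_1$ has no loops.
\[
\begin{array}{l|c|c|c|c|c|c|c}
&\Pi_1&\Pi_2&\Pi_3&\Pi_{\mathrm{rot}}&\Sigma_2&\Sigma_3&
\Sigma_{\mathrm{mid}}\\ \hline
\text{figures in \cite{MZ2}}&14&8,10,12&3&15&9,11,13&7&5,6\\
\text{maximal arrow multiplicity}&1&1&1&1&2&3&2\\
\text{minimal outdegree}&3&2&1&3&2&1&1
\end{array}
\]
In those figures, $\mu$ is drawn at $(\mu_1-\mu_2-1,\mu_2-\mu_3-1)$, so
$\eps_1,\eps_2,\eps_3$ point east, north-west and south. An orbit sum is
drawn at its $\preceq$-minimal weight, and a vertex of
$\Pi_{\mathrm{rot}}$ at the representative in which the last of the three
real coordinates is the largest. The three pictures of $\Pi_2$, and of
$\Sigma_2$, correspond to the three pairs of coordinates. The two pictures
of $\Sigma_{\mathrm{mid}}$ are explained in Remark~\ref{rem-two}.

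\subsection{A most singular object}\label{s3.4}

Fix a transitive subquotient $\bN$. Choose an indecomposable module $X$
which is a non-zero object of $\bN$, and a dominant $\lambda$ with
$X\in\cZ_\lambda$, such that \emph{$|W_\lambda|$ is as large as possible}.
For $\mu\in I_\lambda$, let $X_\mu$ be $\theta_\mu X$, viewed as an object
of $\bN$. By our choice,
\begin{equation}\label{eq-zero}
X_\lambda\neq0,\qquad\text{and}\qquad
X_\mu=0\ \text{ if }\ |W_\mu|>|W_\lambda|.
\end{equation}
For $V\in\cC$, the decomposition of the functor $V\otimes\theta_\mu(-)$
given by (P1) can be read off from its value at $\Delta(\lambda)$.
Evaluating that decomposition at $X$, we obtain
\begin{equation}\label{eq-rule}
\ch V\cdot p_\mu=\sum_{\nu\in I_\lambda}m_\nu p_\nu
\qquad\text{and}\qquad
V\otimes X_\mu\cong\bigoplus_{\nu\in I_\lambda}X_\nu^{\oplus m_\nu}
\end{equation}
with the same coefficients $m_\nu$.

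\section{The regular case}\label{s4}

\begin{proposition}\label{prop-reg}
If $\lambda$ is regular, then $\Gamma_\rF$ is isomorphic to $\Pi_1$,
$\Pi_2$, $\Pi_3$ or $\Pi_{\mathrm{rot}}$.
\end{proposition}

\begin{proof}
Here $I_\lambda=\lambda+\Lambda$. Let $D$ be the set of regular dominant
weights in this coset, and let $\mu\in D$. Then
$\theta_\mu\Delta(\lambda)\cong\Delta(\mu)$, and (P1) for $\mu$ gives a
projective functor sending $\Delta(\mu)$ to $\Delta(\lambda)$. By (P1),
both compositions of these functors are isomorphic to the identity.
So $\theta_\mu$ is an equivalence with a projective inverse (cf.\
\cite[Theorem~4.1]{BG}), and $X_\mu$ is non-zero and indecomposable.

Each $\mu+\eps_i$ is dominant, so $\xi p_\mu=\sum_ip_{\mu+\eps_i}$.
By \eqref{eq-zero} and \eqref{eq-rule},
\begin{equation}\label{eq-reg}
\rF\otimes X_\mu\cong\bigoplus_{i:\ \mu+\eps_i\in D}X_{\mu+\eps_i}.
\end{equation}
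By transitivity, the $X_\mu$ with $\mu\in D$ exhaust the indecomposable
objects. If they are pairwise non-isomorphic, then $\Gamma_\rF$ is the
full subgraph of $\lambda+\Lambda$ on $D$. Up to a translation and a
permutation of coordinates, this is $\Pi_1$, $\Pi_2$ or $\Pi_3$,
according as none, one or all of the differences $\lambda_i-\lambda_j$
with $i<j$ are integers.

Otherwise, comparing central characters, we have $X_\mu\cong X_{w\mu}$
for some $w\neq1$ with $\mu,w\mu\in D$. In particular,
$w\mu-\mu\in\Lambda$. For a transposition $w=(i\,j)$, this forces
$\mu_i-\mu_j\in\mathbb{Z}$, and then $\mu$ and $w\mu$ cannot both lie in
$D$. So $w$ is a $3$-cycle, and
\[
\mu_1-\mu_2\equiv\mu_2-\mu_3\equiv\mu_3-\mu_1\pmod{\mathbb{Z}}.
\]
These numbers add up to zero, so their common class is $0$ or $\pm1/3$.
It is not $0$, since an integral orbit has only one dominant weight.
Hence $D=\pm\rho/3+\Lambda$.

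The three weights $\mu+\eps_i$ lie in different $W$-orbits. Indeed, the
invariant $q(\nu)=\sum_{k<l}(\nu_k-\nu_l)^2$ satisfies
$q(\mu+\eps_i)-q(\mu+\eps_j)=6(\mu_i-\mu_j)$. Now tensor
$X_\mu\cong X_{w\mu}$ with $\rF$ and compare central characters in
\eqref{eq-reg}. This gives $X_{\mu+\eps_i}\cong X_{w(\mu+\eps_i)}$ for all
$i$. By iteration, $X_\nu\cong X_{w\nu}$ for all $\nu\in D$. As only
cyclic permutations can produce isomorphisms,
$\Gamma_\rF\cong D/\langle w\rangle\cong\Pi_{\mathrm{rot}}$.
\end{proof}

\section{The singular case}\label{s5}

\subsection{Indecomposable objects}\label{s5.1}

\begin{proposition}\label{prop-key}
Assume that $X_\mu=0$ for every $\mu\in I_\lambda\cap W\lambda$ other than
$\lambda$. Then the non-zero $X_\mu$, where $\mu\in I_\lambda$, are
indecomposable and pairwise non-isomorphic, and every indecomposable
object of $\bN$ is isomorphic to one of them.
\end{proposition}

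\begin{proof}
We first show that, for all projective functors $\theta,\theta'$ on
$\cZ_\lambda$, the map
\begin{equation}\label{eq-onto}
\Nat(\theta,\theta')\otimes\End_\g(X)\longrightarrow
\bN(\theta X,\theta'X),\qquad
\varphi\otimes f\mapsto\varphi_X\circ\theta(f),
\end{equation}
is surjective. This map respects direct sums in $\theta$ and in $\theta'$,
so we may take $\theta'=V\otimes-$. The adjunction
$\Hom_\g(Y,V\otimes Y')\cong\Hom_\g(V^*\otimes Y,Y')$ is natural in $Y$ and
$Y'$, and it descends to $\bN$ because $\mathcal{J}$ is $\cC$-stable.
It therefore identifies \eqref{eq-onto} for the pair
$(\theta,V\otimes-)$ with \eqref{eq-onto} for the pair
$(V^*\otimes\theta(-),\mathrm{Id})$. By (P1), we are left with the pairs
$(\theta_\mu,\mathrm{Id})$. For $\mu=\lambda$, surjectivity is obvious.
For $\mu\neq\lambda$, the target $\bN(X_\mu,X)$ is zero: by assumption if
$\mu\in W\lambda$, and by central characters if $\mu\notin W\lambda$.

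By naturality, $\varphi_X\circ\theta(f)=\theta'(f)\circ\varphi_X$. So the
maps \eqref{eq-onto} respect composition.

Suppose that $X_\mu\neq0$, and let $E$ be the image of
$\Nat(\theta_\mu,\theta_\mu)$ in $\End_\g(\theta_\mu X)$. Every
endomorphism of $P(\mu)$ is a scalar plus a nilpotent. By \eqref{eq-nil},
so is every element of $E$. Thus $E$ and $\End_\g(X)$ are finite
dimensional local $\mathbb{C}$-algebras, and so is their tensor product.
By \eqref{eq-onto}, the algebra $\bN(X_\mu,X_\mu)$ is a quotient of this
tensor product. Hence it is local, and $X_\mu$ is indecomposable.

Suppose, in addition, that $X_\mu\cong X_\nu$ with $\nu\neq\mu$. By
\eqref{eq-onto}, the identity of $X_\mu$ is a sum of morphisms
$\varphi_X\circ\theta_\mu(f)$ in which $\varphi:\theta_\mu\to\theta_\mu$
factors through $\theta_\nu$. The endomorphism
$\varphi_{\Delta(\lambda)}$ of $P(\mu)$ then factors through the
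indecomposable module $P(\nu)\not\cong P(\mu)$, so it is nilpotent. By
\eqref{eq-nil}, $\varphi_X$ is nilpotent as well. Hence all terms of the
sum lie in the radical of the local algebra $\bN(X_\mu,X_\mu)$, a
contradiction.

Finally, every indecomposable object is a summand of some $V\otimes X$ by
transitivity, so it is one of the $X_\mu$ by \eqref{eq-rule}.
\end{proof}

\subsection{Orbit sums}\label{s5.2}

\begin{proposition}\label{prop-orb}
If $\lambda=0$, then $\Gamma_\rF\cong\Sigma_3$. If $\lambda$ is singular
and not integral, then $\Gamma_\rF\cong\Sigma_2$.
\end{proposition}

\begin{proof}
In both cases, for $\mu\in\lambda+\Lambda$, the difference $\mu_i-\mu_j$
is an integer if and only if $\lambda_i=\lambda_j$. This has two
consequences. First, $W\lambda\cap(\lambda+\Lambda)=\{\lambda\}$, so
Proposition~\ref{prop-key} applies. Second, by \eqref{eq-p}, the $p_\mu$
with $\mu\in I_\lambda$ are exactly the sums over the $W_\lambda$-orbits
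in $\lambda+\Lambda$. Multiplying by $x^{-\lambda}$ and permuting
coordinates, we see that the graph of multiplication by $\xi$ on these
$p_\mu$ is $\Sigma_3$ or $\Sigma_2$, respectively.

By \eqref{eq-rule}, it remains to check that no $X_\mu$ is zero. If
$X_\mu=0$, then \eqref{eq-rule} gives $X_\nu=0$ for every arrow
$p_\mu\to p_\nu$. As the graph is strongly connected, this contradicts
$X_\lambda\neq0$.
\end{proof}

\subsection{Integral weights on one wall}\label{s5.3}

\begin{proposition}\label{prop-mid}
If $\lambda\neq0$ is singular and integral, then
$\Gamma_\rF\cong\Sigma_{\mathrm{mid}}$.
\end{proposition}

\begin{proof}
Call $\mu\in\Lambda$ \emph{increasing} if $\mu_1\le\mu_2\le\mu_3$. Such
weights belong to $I_\lambda$, and the corresponding $p_\mu$ are the
$W$-orbit sums, which form a basis of $\mathbb{Z}[\Lambda]^W$. In
particular, $p_0=1$. Every increasing $\mu$ is a weight of some $V\in\cC$,
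and then $p_\mu$ occurs in $\ch V\cdot p_0$. Since $X_0=0$ by
\eqref{eq-zero}, it follows from \eqref{eq-rule} that $X_\mu=0$ for all
increasing $\mu$. Thus, in \eqref{eq-rule}, we may compute modulo
$\mathbb{Z}[\Lambda]^W$.

Write $uvw$ for the weight $(u,v,w)$ and $[uvw]$ for $x^{(u,v,w)}$.
The table lists all non-increasing $\mu\in I_\lambda$, together with
$p_\mu$ modulo $\mathbb{Z}[\Lambda]^W$ as given by \eqref{eq-p}. The
letters are integers, with $a>b>c$ in the first two rows and $a>c$ in the
last two.
\[
\begin{array}{c||c|c||c|c}
&\multicolumn{2}{c||}{\lambda_1=\lambda_2>\lambda_3}
&\multicolumn{2}{c}{\lambda_1>\lambda_2=\lambda_3}\\
\text{label}&\mu&p_\mu&\mu&p_\mu\\ \hline
A_{abc}&bac&[abc]+[bac]&bca&-[cab]-[cba]\\
B_{abc}&cab&-[bca]-[cba]&acb&[abc]+[acb]\\
C_{aac}&aac&[aac]&aca&-[caa]\\
C_{acc}&cac&-[cca]&acc&[acc]
\end{array}
\]
In each half of the table, the orbit $W\lambda$ is represented only by
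$\lambda$. So Proposition~\ref{prop-key} applies.

The automorphism $[uvw]\mapsto-[wuv]$ of the group $\mathbb{Z}[\Lambda]$
preserves $\mathbb{Z}[\Lambda]^W$ and commutes with multiplication by its
elements. It carries the left column of classes to the right one, so it is
enough to multiply the left column by $\xi$.

Denote the classes in that column by their labels. The expressions for
$A_{abc}$ and $B_{abc}$ also make sense if $a=b$ or $b=c$. There they
satisfy \eqref{eq-glue}, because
\[
[aac]+[aca]+[caa]\equiv0\equiv[acc]+[cac]+[cca].
\]
Also, $[aaa]\equiv0$ agrees with $C_0=0$. The rules \eqref{eq-mid} for
$A_\nu$ and $B_\nu$ now follow from
$\xi x^{w\nu}=\sum_ix^{w(\nu+\eps_i)}$, which holds for all $w\in W$.
The rules for $C_\nu$ are the identities
\begin{align*}
\xi\,[aac]&=\big([a+1,a,c]+[a,a+1,c]\big)+[a,a,c+1],\\
-\xi\,[cca]&=\big(-[c+1,c,a]-[c,c+1,a]\big)-[c,c,a+1].
\end{align*}
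So the graph of multiplication by $\xi$ is $\Sigma_{\mathrm{mid}}$. It is
strongly connected. As in the previous proof, it follows that
$X_\mu\neq0$ for all non-increasing $\mu\in I_\lambda$, and hence
$\Gamma_\rF\cong\Sigma_{\mathrm{mid}}$.
\end{proof}

\begin{remark}\label{rem-two}
The two columns of weights in the table are the upper and the lower
middle weights of \cite{MZ2}. Drawing the vertices of
$\Sigma_{\mathrm{mid}}$ at these weights gives Figures~5 and~6 of that
paper. These graphs are therefore isomorphic, contrary to the discussion in
\cite[Subsection~5.4]{MZ2}. In the coordinates of \cite{MZ2}, the
isomorphism sends $(i,j)$ to $(i+j+1,-j-2)$ if $i+j>-2$, and to
$(-i-2,i+j+1)$ otherwise.
\end{remark}

\section{Combinatorics of arbitrary transitive subquotients}\label{s6}

\subsection{Main result}\label{s6.1}

For simple $M$, the following statement is \cite[Theorem~20]{MZ2}, by the
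table in Subsection~\ref{s3.3}.

\begin{theorem}\label{thm-main}
Let $M$ be an $\mathfrak{sl}_3$-module of finite length. Then the graph
$\Gamma_\rF$ of every transitive subquotient of $\add(\cC\cdot M)$ is
isomorphic to exactly one of
\[
\Pi_1,\quad\Pi_2,\quad\Pi_3,\quad\Pi_{\mathrm{rot}},\quad
\Sigma_2,\quad\Sigma_3,\quad\Sigma_{\mathrm{mid}}.
\]
\end{theorem}

\subsection{Proof}\label{s6.2}

Choose $X$ and $\lambda$ as in Subsection~\ref{s3.4}. Propositions
\ref{prop-reg}, \ref{prop-orb} and~\ref{prop-mid} cover all possibilities
for $\lambda$. The seven graphs were distinguished in
Subsection~\ref{s3.3}.\qed

\subsection{Each graph comes from a simple module}\label{s6.3}

For completeness, we check that the list cannot be shortened. Given a
simple module $L$, factor $\add(\cC\cdot L)$ by the ideal generated by the
indecomposable objects from which no path leads to $L$. The result is a
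transitive subquotient in which $L$ is non-zero. Fix an irrational number
$t$ and take $L=L(\lambda)$ as follows:
\[
\begin{array}{c|c|c|c|c|c|c}
\lambda&(t,0,-t)&(0,0,t)&(0,0,0)&(2,1,0)&(1,0,t)&(1,0,0)\\ \hline
\Gamma_\rF&\Pi_1&\Sigma_2&\Sigma_3&\Pi_3&\Pi_2&\Sigma_{\mathrm{mid}}
\end{array}
\]
The second row follows from Sections~\ref{s4} and~\ref{s5}, once we know
that $X=L$ is an allowed choice. In the first three cases, no weight in
$\lambda+\Lambda$ has a larger stabilizer than $\lambda$. In the fourth,
all $V\otimes L$ are finite dimensional, so only regular central
characters occur. In the last two, the matrix unit $e_{21}$ acts locally
nilpotently on $L$, and hence on all $V\otimes L$. On the other hand, if
$\mu\in\lambda+\Lambda$ and $|W_\mu|>|W_\lambda|$, then all simple objects
of $\mathcal{O}\cap\cZ_\mu$ are Verma modules, on which $e_{21}$ acts
injectively. So these central characters do not occur.

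For $\Pi_{\mathrm{rot}}$, let $\lambda=-\rho/3$, and let $\eta$ be a
character of $\mathfrak{n}_+$ that is non-zero on both simple root
vectors. By \cite{Ko}, the category $\cZ_\lambda$ has a unique simple
module $L$, up to isomorphism, on which all $v-\eta(v)$ with
$v\in\mathfrak{n}_+$ act locally nilpotently. All weights in
$\lambda+\Lambda$ are regular, so we may take $X=L$. For a $3$-cycle $w$,
the equivalence $\theta_{w\lambda}$ preserves the properties that
characterize $L$. Thus $X_{w\lambda}\cong X_\lambda$, and the proof of
Proposition~\ref{prop-reg} gives $\Pi_{\mathrm{rot}}$.

\subsection{The action of the dual module}\label{s6.4}

Since \eqref{eq-rule} holds for every $V$, the proof also determines the
graph of $\rF^*$, which is considered in \cite[Subsection~7.4]{MZ2}. In the
regular case, \eqref{eq-reg} holds for $\rF^*$ with $-\eps_i$ in place of
$\eps_i$, so all arrows are reversed. In the singular case, one multiplies
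the same classes $p_\mu$ by $x^{-\eps_1}+x^{-\eps_2}+x^{-\eps_3}$ in place
of $\xi$.

\end{document}
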